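\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\gos}{\mathfrak{s}}
\newcommand{\goc}{\mathfrak{c}}
\newcommand{\gok}{\mathfrak{k}}
\newcommand{\gom}{\mathfrak{m}}
\newcommand{\goz}{\mathfrak{z}}
\newcommand{\goG}{\mathfrak{G}}
\newcommand{\goK}{\mathfrak{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\theta^{(N)}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dynamical Kaluza--Klein theories for arbitrary groups]{Dynamical Kaluza--Klein theories for arbitrary structure groups}
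\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'elein constructed an action on a manifold with no given fibration whose critical points
produce a space-time and a solution of the Einstein--Yang--Mills system, provided that the
structure group is compact and simply connected. We study this action for every Lie algebra with
an invariant scalar product. The closures of the leaves defined by a vertically complete critical
point always form a fibration. If the Lie algebra is reductive and one leaf is relatively compact,
the Einstein--Yang--Mills system holds, and we determine exactly which of its solutions occur.
If no leaf is relatively compact and the base is not compact, the action imposes no equation at
all on the metric and the connection. Lastly, for every compact Lie group, including $U(1)$ and
the group of the Standard Model, we give an extended action whose vertically complete critical
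points yield principal bundles and solutions of the Einstein--Yang--Mills system with no
assumption on the leaves. Every solution with a global orthonormal coframe is obtained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivations}
The theory of Kaluza \cite{kaluza} and Klein \cite{klein}, extended to non Abelian groups by
Kerner \cite{kerner}, derives the Einstein--Yang--Mills system from the scalar curvature of an
invariant metric on a principal bundle. Both the bundle and the invariance are postulated.
H\'elein \cite{H1} showed that they can instead come from the Euler--Lagrange equations of an
action containing Lagrange multipliers. The multipliers appear as sources in the field equations.
These sources are divergences along the fibers, and they cancel because the fibers are compact,
as in the earlier works \cite{H0,HV}.

To get compact fibers, \cite{H1} assumes that the group is compact and simply connected, and it
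raises the problem of $U(1)$. In \cite{H2,H3} the result is extended to $U(1)$, and to other
groups, under the assumption that the leaves, or one of them, are compact groups. For non compact
fibers, \cite{H3} obtains the cancellation only if the multipliers and their derivatives decay at
infinity. The recent note \cite{H4} removes a pointwise constraint from the model and keeps the
same restrictions on the group. These works go from critical points to solutions. They do not
solve the remaining Euler--Lagrange equations, which bear on the multipliers.

This leaves three questions. When exactly do the sources cancel? Which solutions of the
Einstein--Yang--Mills system come from critical points? Can a variational principle do for every
compact group what \cite{H1} does for simply connected ones? Theorem \ref{main} deals with the
first two and Theorem \ref{compact} with the third.

\subsection{The main results}
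Let $\gog$ be a real Lie algebra of dimension $r\geq1$ with a non degenerate invariant symmetric
bilinear form $\mathsf{k}$, and let $\goG$ be the associated simply connected group.
\emph{We do not assume that $\goG$ is compact.} Let $\gos$ be an Abelian Lie algebra of dimension
$n\geq 1$ with a non degenerate symmetric form $\mathsf{b}$. Set $\hg=\gos\oplus\gog$ and
$\mathsf{h}=\mathsf{b}\oplus\mathsf{k}$, and assume $N=n+r\geq3$.

Let $\cY$ be a connected oriented $N$-manifold. The fields are a $\hg$-valued 1-form
$\theta=\theta^\gos+\theta^\gog$ of rank $N$ everywhere, an $so(\hg,\mathsf{h})$-valued 1-form
$\varphi$, and a $\hg^*$-valued $(N-2)$-form $\pi$ subject to
$\theta^\gos\wedge\theta^\gos\wedge\pi=0$. With $\Theta=d\theta+\frac12[\theta\wedge\theta]$ and
$\Phi=d\varphi+\frac12[\varphi\wedge\varphi]$, the action is
\[
 \mathscr{A}[\theta,\varphi,\pi]=\int_\cY \pi_A\wedge\Theta^A
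 +\frac12\theta^{(N-2)}_{AB}\wedge\Phi^{AB}-\Lambda_0\vol
\]
(see Section \ref{notations} for the notations). The constant $\Lambda_0$ is zero in \cite{H1}
and arbitrary in \cite{H2}. All fields are smooth and all variations have compact support.

We call $\theta$ \emph{critical} if $(\theta,\varphi,\pi)$ is a critical point for some $\varphi$
and $\pi$. We call it \emph{vertically complete} if the vector fields $X_\zeta=\theta^{-1}(\zeta)$,
$\zeta\in\gog$, are complete. We call it \emph{admissible} if it is vertically complete and
\begin{equation}\label{structure}
 \Theta^A=\frac12H^A_{bc}\,\theta^b\wedge\theta^c
\end{equation}
for some functions $H^A_{bc}$, where the $\theta^b$ are the components of $\theta^\gos$.
Every critical $\theta$ satisfies (\ref{structure}). The \emph{leaves} are the maximal connected
integral manifolds of $\theta^\gos=0$.

An admissible $\theta$ defines a right action of $\goG$ on $\cY$. On each $n$-dimensional
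submanifold $\Sigma$ transverse to the leaves it induces a metric
$\mathbf{g}=\mathsf{b}_{ab}\theta^a\theta^b|_\Sigma$ and a gauge potential $A=\theta^\gog|_\Sigma$,
with curvature $F$. We say that $\theta$ \emph{solves the Einstein--Yang--Mills system} if, on
every such $\Sigma$,
\begin{align}
 \Ein(\mathbf{g}){^a}_d+\Lambda\delta^a_d
 -\frac12\Big(F{_\beta}^{ac}F{^\beta}_{dc}-\frac14F{_\beta}^{bc}F{^\beta}_{bc}\,\delta^a_d\Big)&=0,
 \label{E}\\
 \nabla_cF^{ac}&=0.\label{YM}
\end{align}
Here $\Lambda=\Lambda_0+\frac18\kappa_{\alpha\beta}\mathsf{k}^{\alpha\beta}$ and $\kappa$ is the
Killing form of $\gog$. The expressions $\frac12\nabla_cF^{ac}$ are the restrictions of maps
$J^a:\cY\to\gog$ which are \emph{equivariant}, that is, $J^a(yg)=\Ad_g^{-1}J^a(y)$. For a general
Lie algebra we also need the following weak form of (\ref{YM}):
\begin{equation}\label{YMweak}
 \mathsf{k}(J^a,\xi)=0\quad\hbox{for every smooth equivariant map }\xi:\cY\to\gog.
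\end{equation}
Lastly we set $\mathbf{h}=\theta^*\mathsf{h}$ and $E=\Ein(\mathbf{h})+\Lambda_0\mathbf{h}$.

\begin{theorem}\label{main}
Let $\theta$ be admissible.
\begin{enumerate}
\item There is a discrete subgroup $\Gamma\subset\goG$ such that every leaf is a $\goG$-orbit
isomorphic to $\Gamma\backslash\goG$. The closures of the leaves are the fibers of a locally
trivial fibration $P:\cY\to\cW$ over a manifold. If one leaf is closed, then all are,
$\dim\cW=n$, and $\cY$ is associated with a principal bundle $\cQ\to\cW$ with group
$N_\goG(\Gamma)/\Gamma$. In that case $\theta$ defines a metric on $\cW$ and a connection on $\cQ$.
\item Assume that one leaf is relatively compact. If $\theta$ is critical, then \eqref{E} and
\eqref{YMweak} hold. If moreover $\gog$ is reductive, then $\theta$ solves the
Einstein--Yang--Mills system.
\item Assume again that one leaf is relatively compact. If $\cW$ is not compact, then $\theta$ is
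critical if and only if \eqref{E} and \eqref{YMweak} hold. If $\cW$ is compact and $\gog$ is
reductive with center $\goz$, then $\theta$ is critical if and only if it solves the
Einstein--Yang--Mills system and
\begin{equation}\label{integral}
 \int_\cY E(X_\zeta,\xi)\,\vol=0
\end{equation}
for every $\zeta\in\goz$ and every vector field $\xi$ such that $L_\xi\theta=0$.
\item If no leaf is relatively compact and $\cW$ is not compact, then $\theta$ is critical,
whatever the metric and the gauge potential are.
\end{enumerate}
\end{theorem}

For compact $\goG$, (1) and (2) give the theorem of \cite{H1}, with a correction explained in
\S\ref{remarks}. Reductive Lie algebras include those of all compact groups and all semisimple
ones. For any of them, every critical point on a closed manifold solves the Einstein--Yang--Mills
system.

On the other hand, let $n\geq2$ and apply (4) to $\R^n\times\goG$ with a connection which is not
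Yang--Mills. We find that \emph{all vertically complete critical points of $\mathscr{A}$ solve the
system if and only if $\goG$ is compact}. An unconditional result for $U(1)$ therefore requires
another action.

\begin{theorem}\label{compact}
Let $\goK$ be any compact Lie group, let $\mathsf{q}$ be a non degenerate $\Ad$-invariant symmetric
bilinear form on its Lie algebra, and let $\Lambda\in\R$. There are a compact simply connected
group $\goG\supset\goK$ and a local action $\mathscr{B}$, given by \eqref{B} on any connected
oriented manifold $\cY$ of dimension $n+\dim\goG$, with the following properties.
\begin{enumerate}
\item Every vertically complete critical point of $\mathscr{B}$ determines an $n$-manifold $\cX$,
a principal $\goK$-bundle $\cQ\to\cX$ with $\cY=\cQ\times_\goK\goG$, a metric on $\cX$ with a global
orthonormal coframe, and a connection on $\cQ$. They solve the Einstein--Yang--Mills system for
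$(\goK,\mathsf{q})$ with cosmological constant $\Lambda$.
\item Every solution of this system, on any principal $\goK$-bundle over a connected $n$-manifold
with a global orthonormal coframe, is obtained in this way.
\end{enumerate}
\end{theorem}

\subsubsection{About the hypotheses}
Vertical completeness is automatic if $\cY$ is compact. Without it, the conclusion of Theorem
\ref{main}(2) still holds along every relatively compact leaf (\S\ref{complements}).

One case of the converse is not settled here. If $\cW$ is compact and either the leaves are not
relatively compact or $\gog$ is not reductive, we do not determine the global obstructions to the
existence of $\pi$. Assertions (3) and (4) then apply over every connected proper open subset of
$\cW$.

In Theorem \ref{compact} one cannot have $\cY=\cQ$ when $\pi_1(\goK)$ is infinite. Indeed, restrict
a critical point of a local, diffeomorphism invariant action to the part of $\cQ$ above a ball,
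and pull it back to the universal cover. The result is a vertically complete critical point with
non compact leaves.

\subsubsection{Remarks}\label{remarks}
(a) \emph{The fibers need not be groups.} They are stated to be quotient groups of $\goG$ in
\cite{H1,H2,H3}, which requires $\Gamma$ to be central. Let $\goG=SU(2)$, let $\Gamma$ be cyclic of
order 3, and let $\cX$ be a ball of dimension $n\geq3$ and of constant curvature which solves
(\ref{E}) with $F=0$. By Theorem \ref{main}(3) the product coframe on
$\cX\times\Gamma\backslash\goG$ is critical. Its leaves are lens spaces.

(b) \emph{Relatively compact leaves need not be closed.} Take $\gog=\R$, $\Lambda_0=0$,
$\varphi=0$, $\pi=0$, and a constant coframe on a torus with an irrational vertical direction.

(c) \emph{Reductivity cannot be omitted in the last assertion of Theorem \ref{main}(2).} Let
$\goG=SU(2)\ltimes\R^3$, where $\mathsf{k}$ is the natural pairing between $su(2)\simeq\R^3$ and the
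ideal $\R^3$. Let $\Gamma=\mathbb{Z}^3\subset\R^3$ and $\Lambda=0$. For any 1-form $A$ on $\R^n$
with values in the ideal $\R^3$, the coframe $\theta=dx+\Ad_g^{-1}A+g^{-1}dg$ on
$\R^n\times\Gamma\backslash\goG$ is admissible and has compact leaves. On $\R^n\times\{\Gamma\}$
equivariant maps take values fixed by $\Ad_\Gamma$, and these lie in the isotropic ideal $\R^3$.
Thus (\ref{E}) and (\ref{YMweak}) hold and $\theta$ is critical, although (\ref{YM}) fails in
general.

(d) \emph{Condition \eqref{integral} is not vacuous.} For $n=4$, $\gog=\R$ and $\mathsf{k}=1$, the
formulas of \cite[Section 6]{H1} and the trace of (\ref{E}) give
$E(X_\zeta,X_\zeta)=\frac38F_{ab}F^{ab}-\Lambda_0$ for $\zeta=1$. So on a closed manifold the mean
value of $F_{ab}F^{ab}$ must be $\frac83\Lambda_0$. This is an averaged form of the constraint
which led Jordan and Thiry to introduce a scalar field (see \cite{H1}).

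\subsection{Outline of the proof}
We first write all the Euler--Lagrange equations in terms of Lie derivatives along the frame dual
to $\theta$, without trivializing anything. The basic fact is that the horizontal vector fields
of this frame commute with $\goG$. Hence their flows, even when incomplete, are defined on whole
leaf closures. This gives the fibration. It is a version of Molino's theorem on transversely
parallelizable foliations \cite{molino}, which we prove directly because transverse completeness
is not available. The gauge group $N_\goG(\Gamma)/\Gamma$ is familiar from the work of Coquereaux
and Jadczyk \cite{CJ}.

If the leaf closures are compact, the sources cancel when we test the equations against invariant
vector fields and integrate over $\cY$. This adapts H\'elein's use of Stokes' theorem on a fiber.
For the related model of \cite{HV}, Pierard de Maujouy has given another approach to the
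cancellation and has studied the group action \cite{PdM1,PdM2}.

The main new step is the construction of the multipliers. We solve two divergence equations by
pushing their right hand sides to infinity, first along the leaves and then along $\cW$. Having
non compact leaves is not enough for this on a general foliation \cite{bertelson}. We use a non
trapping property similar to that of Duistermaat and H\"ormander \cite[Section 6.4]{DH} for one
vector field, and we deduce it from the horizontal flows.

For Theorem \ref{compact} we add two fields. One becomes a parallel Higgs field and reduces
$\goG$ to $\goK$ in the classical way \cite{KN}. The other forces $\Gamma$ to be trivial. The
point is that the new multipliers create no source in the equations for $\goK$.

\section{Notations and description of the equations}\label{notations}
As in \cite{H1}, indices range over $1\leq A,B,\ldots\leq N$ and
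$1\leq a,b,\ldots\leq n<\alpha,\beta,\ldots\leq N$, and repeated indices are summed. We fix bases
$(\mathbf{t}_a)$ of $\gos$ and $(\mathbf{t}_\alpha)$ of $\gog$ and write
$[\mathbf{t}_B,\mathbf{t}_C]=c^A_{BC}\mathbf{t}_A$. Only the $c^\alpha_{\beta\gamma}$ can be non
zero. Each $\ad_\zeta$ is skew for $\mathsf{k}$, so $c^\gamma_{\gamma\alpha}=0$.

Let $(X_A)$ be the frame dual to $(\theta^A)$ and let $L_A$ be the Lie derivative along $X_A$. We set
\[
 \vol=\theta^1\wedge\cdots\wedge\theta^N,\qquad
 \theta^{(N-1)}_A=X_A\lrcorner\,\vol,\qquad
 \theta^{(N-2)}_{AB}=X_B\lrcorner\,\theta^{(N-1)}_A .
\]
The constraint on $\pi$ means that
$\pi_A=\pi_A^{b\gamma}\theta^{(N-2)}_{b\gamma}+\frac12\pi_A^{\beta\gamma}\theta^{(N-2)}_{\beta\gamma}$,
where the coefficients are free apart from $\pi_A^{\beta\gamma}=-\pi_A^{\gamma\beta}$.

Let $\mathscr{D}$ be the space of smooth sections of $T^*\cY\otimes\Lambda^NT^*\cY$. If
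$f\in\mathscr{D}$ and $\xi$ is a vector field, $\langle f,\xi\rangle$ is an $N$-form. If $\xi$ has
compact support, Stokes' theorem gives
\begin{equation}\label{parts}
 \int_\cY\langle L_Bf,\xi\rangle=-\int_\cY\langle f,L_B\xi\rangle.
\end{equation}
We encode the multipliers and the tensor $E$ by the following elements of $\mathscr{D}$:
\[
 p^{B\gamma}=\pi_A^{B\gamma}\,\theta^A\otimes\vol,\qquad E^B=E{^B}_C\,\theta^C\otimes\vol.
\]

We use the classical computation of the curvature of a Kaluza--Klein metric
(\cite{kerner}, \cite[Section 6]{H1}). It is local and needs only the invariance of $\mathsf{k}$.
It states that, if $\theta$ satisfies (\ref{structure}), then along any transversal $\Sigma$
\begin{equation}\label{KK}
 E{^a}_d=\hbox{the left hand side of (\ref{E})},\qquad E{^a}_\delta=\frac12\nabla_cF{_\delta}^{ac}.
\end{equation}
Thus $J^a$ is defined globally by $\mathsf{k}(J^a,\mathbf{t}_\delta)=E{^a}_\delta$, and the
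Einstein--Yang--Mills system reads $E^a=0$ for all $a$.

\section{The Euler--Lagrange equations}
\subsection{Variations with respect to $\pi$ and $\varphi$}
These are as in \cite{H1}. Set
\begin{equation}\label{H}
 H^A_{BC}=\Theta^A(X_B,X_C)=-\theta^A\big([X_B,X_C]-c^D_{BC}X_D\big).
\end{equation}
Then $\pi_A\wedge\Theta^A=(\pi_A^{b\gamma}H^A_{b\gamma}+\frac12\pi_A^{\beta\gamma}H^A_{\beta\gamma})\vol$.
Varying the coefficients of $\pi$ gives $H^A_{B\gamma}=0$. This is (\ref{structure}), and it is
equivalent to
\begin{equation}\label{brackets}
 [X_b,X_\gamma]=0,\qquad [X_\beta,X_\gamma]=c^\alpha_{\beta\gamma}X_\alpha.
\end{equation}
The field $\varphi$ occurs only in the Palatini term. As $N\geq3$, its equation says that
$\varphi$ is the Levi-Civita connection of $\mathbf{h}$ \cite[\S3.2]{H1}.

If $\theta$ is admissible, Palais' theorem \cite{palais} integrates the complete vector fields
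$X_\gamma$ to a right action of $\goG$. Its orbits are the leaves and its stabilizers are discrete.
By (\ref{brackets}), $L_\beta\theta^A=-c^A_{\beta C}\theta^C$. Hence $\goG$ preserves $X_a$,
$\theta^a$, $\mathbf{h}$ and $\vol$. A vector field $\xi$ is $\goG$-invariant if and only if
$\theta(\xi):\cY\to\hg$ is equivariant.

\subsection{Variations with respect to $\theta$}
Assume that the two previous equations hold. Vary the frame by $\delta X_B=-\tau_B$, where the
$\tau_B$ are vector fields with compact support, so that $\delta\theta(X_B)=\theta(\tau_B)$. Keep
$\varphi$ and the coefficients of $\pi$ fixed. By (\ref{H}) and (\ref{brackets}),
\[
 \delta H^A_{B\gamma}=\theta^A\big(L_B\tau_\gamma-L_\gamma\tau_B-c^\alpha_{B\gamma}\tau_\alpha\big).
\]
Since $\frac12(X_C\lrcorner\,\theta^{(N-2)}_{AB})\wedge\Phi^{AB}=-\Ein(\mathbf{h}){^B}_C\theta^{(N-1)}_B$,
the last two terms of $\mathscr{A}$ vary by $-\int\langle E^B,\tau_B\rangle$. Using (\ref{parts})
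we obtain
\begin{equation}\label{variation}
 \delta\mathscr{A}=\int_\cY\big\langle L_\gamma p^{b\gamma}-E^b,\tau_b\big\rangle
 -\Big\langle E^\gamma+L_bp^{b\gamma}+L_\beta p^{\beta\gamma}
 +\frac12c^\gamma_{\alpha\beta}p^{\alpha\beta},\tau_\gamma\Big\rangle.
\end{equation}

\begin{lemma}\label{EL}
An admissible $\theta$ is critical if and only if there are $p^{b\gamma}$ and
$p^{\beta\gamma}=-p^{\gamma\beta}$ in $\mathscr{D}$ such that
\begin{align}
 L_\gamma p^{b\gamma}&=E^b,\label{hor}\\
 L_bp^{b\gamma}+L_\beta p^{\beta\gamma}+\frac12c^\gamma_{\alpha\beta}p^{\alpha\beta}&=-E^\gamma.\label{ver}
\end{align}
Moreover every admissible $\theta$ satisfies
\begin{equation}\label{bianchi}
 L_\beta E^A=-c^A_{\beta C}E^C,\qquad L_\gamma E^\gamma=0,\qquad L_bE^b=0.
\end{equation}
\end{lemma}
\begin{proof}
The first assertion follows from (\ref{variation}). The field $X_\beta$ preserves the tensor $E$
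and $\vol$, so $E^A$ transforms like $\theta^A$. This is the first identity, and the second follows
from $c^\gamma_{\gamma\alpha}=0$. The last two terms of $\mathscr{A}$ are invariant under
diffeomorphisms, and they are stationary in $\varphi$ at the Levi-Civita connection. Taking
$\tau_B=L_B\xi$ we get $\int\langle E^B,L_B\xi\rangle=0$ for every $\xi$ with compact support. Thus
$L_BE^B=0$, which gives the third identity.
\end{proof}

In particular $E^b$ is $\goG$-invariant and $J^b$ is equivariant.

\section{The fibration}\label{fibration}
Let $\theta$ be admissible. For $x\in\R^n$ let $\Psi_x$ be the time one flow of $x^aX_a$. Since
$\goG$ preserves $X_a$, the map $\Psi_x$ is an equivariant diffeomorphism between two invariant
open sets, with inverse $\Psi_{-x}$. For each $y$ the map $(x,g)\mapsto\Psi_x(yg)$ is a local
diffeomorphism at $(0,1)$. Hence
\begin{equation}\label{near}
 \hbox{if }y_k\to y,\hbox{ then }y_k=\Psi_{x_k}(yh_k)\hbox{ for large }k,\hbox{ with }x_k\to0,\ h_k\to1.
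\end{equation}

\begin{lemma}\label{minimal}
If $y'\in\overline{y\goG}$, then $y\in\overline{y'\goG}$. Consequently the leaf closures form a
partition of $\cY$. If $\Psi_x$ is defined at $y$, then it is defined on $\overline{y\goG}$ and maps
this set homeomorphically onto $\overline{\Psi_x(y)\goG}$.
\end{lemma}
\begin{proof}
Let $yg_k\to y'$ and write $yg_k=\Psi_{x_k}(y'h_k)$ as in (\ref{near}). Then
$y'h_kg_k^{-1}=\Psi_{-x_k}(y)\to y$, which proves the first assertion. It follows that an invariant
open set containing $y$ meets $y'\goG$, and so contains $y'$. Apply this to the domains of $\Psi_x$
and $\Psi_{-x}$.
\end{proof}

\begin{lemma}\label{trivial}
Every leaf closure $Z$ is a submanifold. There is a ball $U$ centered at $0$ in a subspace of
$\R^n$ such that $(w,z)\mapsto\Psi_w(z)$ is an equivariant diffeomorphism from $U\times Z$ onto an
open subset of $\cY$.
\end{lemma}
\begin{proof}
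We imitate the proof of Cartan's closed subgroup theorem. Fix $y\in Z$. By Lemma \ref{minimal},
$\Psi_x$ is defined on $Z$ for small $x$, and $\Psi_x(Z)=Z$ if and only if $\Psi_x(y)\in Z$. Let
\[
 \gom=\{x\in\R^n;\ \Psi_{tx}(Z)=Z\hbox{ for all small }t\}.
\]
This is a linear subspace, because $Z$ is closed and
$\Psi_{t(x+x')}(y)=\lim_k(\Psi_{tx/k}\Psi_{tx'/k})^k(y)$ for small $t$. Let $\gom'$ be a complement.

We claim that the sets $\Psi_w(Z)$ are pairwise distinct for $w$ in a small ball $U\subset\gom'$.
Otherwise there are $w_k\neq w'_k$ in $\gom'$, both tending to $0$, with
$\Psi_{w_k}(Z)=\Psi_{w'_k}(Z)=:Z_k$. The implicit function theorem gives smooth maps $x(w,w')$ and
$g(w,w')$ near $(0,0)$ such that
\[
 \Psi_{w'}(y)=\Psi_{x(w,w')}\big(\Psi_w(y)\big)\,g(w,w'),\qquad x(w,w)=0,\qquad x(0,w')=w'.
\]
Thus $x_k:=x(w_k,w'_k)=w'_k-w_k+o(|w'_k-w_k|)$, and we may assume that $x_k/|x_k|$ tends to a unit
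vector $x\in\gom'$. Also $\Psi_{x_k}(Z_k)=Z_k$. Given a small $t$, choose integers $j_k$ with
$j_kx_k\to tx$. Then $\Psi_{j_kx_k}(Z_k)=Z_k$, so $\Psi_{-w_k}\Psi_{j_kx_k}\Psi_{w_k}(y)\in Z$. In
the limit $\Psi_{tx}(y)\in Z$. Hence $x\in\gom$, a contradiction.

The map $(w,x,g)\mapsto\Psi_w\Psi_x(yg)$ on $\gom'\times\gom\times\goG$ is a local diffeomorphism at
$(0,0,1)$. Near this point its value lies in $\Psi_w(Z)$, so by the claim it lies in $Z$ exactly
when $w=0$. As $y\in Z$ is arbitrary, $Z$ is a submanifold. The map $(w,z)\mapsto\Psi_w(z)$ is
equivariant, and it is injective on $U\times Z$ by the claim. After shrinking $U$, it is a local
diffeomorphism on $U\times O$ for some neighbourhood $O$ of $y$ in $Z$. Every orbit in $Z$ is dense,
so $O\goG=Z$ and the map is a local diffeomorphism everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We have $\mathrm{Stab}(\Psi_x(yg))=g^{-1}\mathrm{Stab}(y)g$. So the conjugacy class of the
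stabilizer is locally constant, hence constant. Let $\Gamma$ be one of the stabilizers.

Let $P:\cY\to\cW$ be the quotient map onto the space of leaf closures. By Lemma \ref{trivial}, $P$
is open. Let $y_k\to y$ and $y'_k\to y'$ with $P(y_k)=P(y'_k)$. With $x_k$ as in (\ref{near}), the
points $\Psi_{-x_k}(y'_k)$ lie in $\overline{y\goG}$ and tend to $y'$, so $P(y)=P(y')$. Thus $\cW$
is Hausdorff. Lemma \ref{trivial} now provides smooth charts of $\cW$ and equivariant local
trivializations of $P$. In particular all the fibers are isomorphic $\goG$-manifolds.

If one leaf is closed, then $\goG$ is transitive on every fiber. The trivializations take the form
$U\times\Gamma\backslash\goG$, so $\dim\cW=n$. In them the set
$\cQ=\{y;\ \mathrm{Stab}(y)=\Gamma\}$ reads $U\times\Gamma\backslash N_\goG(\Gamma)$. It is
therefore a principal $N_\goG(\Gamma)/\Gamma$-bundle, and $\cY$ is the associated bundle with fiber
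$\Gamma\backslash\goG$. The fields $X_a$ are tangent to $\cQ$ because their flows preserve
stabilizers. Hence $\theta^\gog|_\cQ$ takes values in the Lie algebra of $N_\goG(\Gamma)$ and is a
connection form. The $\theta^a$ are invariant and vanish on the fibers, so they descend to a
coframe on $\cW$, which defines the metric.
\end{proof}

The flows $\Psi_x$ map fibers of $P$ onto fibers. So the $X_a$ project to vector fields on $\cW$,
and these span $T\cW$. Since the flows are defined for a short time on whole fibers, the flow of
$X_a$ on $\cY$ exists as long as its projection does.

\section{Solving divergence equations}
We treat two situations at once. In each there are a map $q:\cY\to M$, a family of vector fields
$X_i$ which project to $M$, and a space $\mathscr{S}$.
\begin{enumerate}
\item[(I)] No leaf is relatively compact. We take $M=\cY$, $q=\mathrm{id}$, the fields $X_\gamma$,
and $\mathscr{S}=\mathscr{D}$.
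\item[(II)] $\cW$ is not compact. We take $M=\cW$, $q=P$, the fields $X_b$, and
\[
 \mathscr{S}=\mathscr{Z}:=\{(u^\gamma)\in\mathscr{D}^r;\ L_\gamma u^\gamma=0\}.
\]
\end{enumerate}
In both cases $\mathscr{S}$ is stable under multiplication by functions on $M$ and under locally
finite sums. In case (II) the flows of the $X_b$, acting on each component, preserve the equation
$L_\gamma u^\gamma=0$ by (\ref{brackets}).

A \emph{broken path} in $M$ is a finite concatenation of integral curves of the fields $\pm X_i$.
If $K\subset M$ is compact and $y\notin K$, let $C_K(y)$ be the set of points reached from $y$ by
broken paths which avoid $K$. In case (I) this is the component of $y$ in $y\goG\setminus K$ for
the leaf topology. In case (II) it is the component of $y$ in $\cW\setminus K$. We say that $y$ is
\emph{trapped by $K$} if $C_K(y)$ is relatively compact in $M$. By assumption no point is trapped
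by the empty set.

\begin{lemma}\label{trap}
The set of points trapped by a compact set $K$ is relatively compact in $M$.
\end{lemma}
\begin{proof}
Choose compact sets with $K\subset\mathrm{int}\,K'$ and $K'\subset\mathrm{int}\,K''$.

In case (II) we may assume $K\neq\emptyset$. As $\cW$ is connected, a component of
$\cW\setminus K$ which is not contained in $K'$ meets $\partial K'$. By compactness of
$\partial K'$ there are only finitely many such components, and the assertion follows.

In case (I), suppose that trapped points $z_k\notin K''$ leave every compact set. The leaf of $z_k$
is not relatively compact, so it meets $K$. Hence there is a path $c_k$ in this leaf from $z_k$ to
a point $y_k\in\partial K''$ which avoids $\mathrm{int}\,K''$. We may assume that
$y_k\to y\in\partial K''$, and we write $y_k=\Psi_{x_k}(yh_k)$ as in (\ref{near}). Set
$C=C_{K'}(y)$. For large $k$,
\[
 \Psi_{x_k}(K')\subset\mathrm{int}\,K'',\qquad\Psi_{-x_k}(K)\subset K',\qquad yh_k\in C.
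\]
By the first inclusion, $\Psi_{-x_k}(c_k)$ is a path in $y\goG\setminus K'$. It ends at $yh_k$, so
$z'_k:=\Psi_{-x_k}(z_k)$ belongs to $C$. The sequence $(z'_k)$ has no convergent subsequence in
$\cY$, since $z_k=\Psi_{x_k}(z'_k)$ would converge along it. So $C$ is not relatively compact.

Now fix a large $k$. By the second inclusion $\Psi_{x_k}(C)$ avoids $K$, so it is contained in
$C_K(z_k)$. By Lemma \ref{minimal}, $\Psi_{x_k}$ is a homeomorphism between the closed sets
$\overline{y\goG}$ and $\overline{z_k\goG}$. Hence $\Psi_{x_k}(C)$ is not relatively compact. This
contradicts the fact that $z_k$ is trapped.
\end{proof}

\begin{lemma}\label{onto}
In both cases, every $f\in\mathscr{S}$ can be written $f=L_iu^i$ with $u^i\in\mathscr{S}$.
\end{lemma}
\begin{proof}
By Lemma \ref{trap} there is an exhaustion of $M$ by compact sets $K_j$ such that
$K_0=K_1=\emptyset$, $K_j\subset\mathrm{int}\,K_{j+1}$, and $K_{j+1}$ contains all points trapped by
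$K_j$. Let $\mathscr{S}_j$ be the space of elements of $\mathscr{S}$ supported above a compact
subset of $M\setminus K_j$. We first show that for $j\geq1$
\begin{equation}\label{step}
 \hbox{each }f\in\mathscr{S}_j\hbox{ equals }L_iu^i+f',\hbox{ with }
 u^i\in\mathscr{S}_{j-1}\hbox{ and }f'\in\mathscr{S}_{j+1}.
\end{equation}
A point outside $K_j$ is not trapped by $K_{j-1}$. So it is the origin of a broken path which
avoids $K_{j-1}$ and ends outside $K_{j+1}$. The same succession of flows moves a compact
neighbourhood of this point out of $K_{j+1}$ without meeting $K_{j-1}$. By a finite partition of
unity on $M$, we may assume that $f$ is supported above such a neighbourhood. For the first piece
of the path, say along $X_i$ for a time $T$, we have
\[
 f=L_i\Big(\int_0^T(e^{tX_i})_*f\,dt\Big)+(e^{TX_i})_*f\qquad\hbox{(no summation)}.
\]
Here $(e^{tX_i})_*f$ is extended by zero. It belongs to $\mathscr{S}$ and depends smoothly on $t$.
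Repeating this on each piece of the path gives (\ref{step}).

Now let $f\in\mathscr{S}$. A partition of unity gives $f=\sum_{j\geq1}f_j$ with
$f_j\in\mathscr{S}_j$. Set $f'_0=0$ and use (\ref{step}) to write recursively
$f_j+f'_{j-1}=L_iu^i_j+f'_j$, with $u^i_j\in\mathscr{S}_{j-1}$ and $f'_j\in\mathscr{S}_{j+1}$. All
these families are locally finite. Summing over $j$ gives $f=L_i\sum_ju^i_j$.
\end{proof}

\begin{lemma}\label{reduction}
If $\cW$ is not compact and \eqref{hor} has a solution, then $\theta$ is critical.
\end{lemma}
\begin{proof}
Let $p_0^{b\gamma}$ solve (\ref{hor}) and set $R^\gamma=-E^\gamma-L_bp_0^{b\gamma}$. By
(\ref{brackets}) and (\ref{bianchi}), $L_\gamma R^\gamma=-L_\gamma E^\gamma-L_bE^b=0$, so
$R\in\mathscr{Z}$. Case (II) of Lemma \ref{onto} gives $u^{b\gamma}$ such that
$L_\gamma u^{b\gamma}=0$ and $L_bu^{b\gamma}=R^\gamma$. Then $p^{b\gamma}=p_0^{b\gamma}+u^{b\gamma}$
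and $p^{\beta\gamma}=0$ solve (\ref{hor}) and (\ref{ver}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Case (I) of Lemma \ref{onto} solves (\ref{hor}), and Lemma \ref{reduction} applies.
\end{proof}

\section{The Einstein--Yang--Mills equations}
\subsection{The cancellation}\label{cancellation}
Assume that one leaf is relatively compact. Then all the fibers of $P$ are compact and $P$ is
proper.

\begin{lemma}\label{cancel}
Let $f\in\mathscr{D}$ be invariant. Then $f=L_\gamma u^\gamma$ for some $u^\gamma\in\mathscr{D}$ if
and only if $\langle f,\xi\rangle=0$ for every invariant vector field $\xi$.
\end{lemma}
\begin{proof}
Let $f=L_\gamma u^\gamma$ and let $\xi$ be invariant. Then $\langle f,\xi\rangle=(v\circ P)\vol$ for
a function $v$ on $\cW$. For $\lambda\in C_c^\infty(\cW)$ the field $(\lambda\circ P)\xi$ is
invariant and has compact support. By (\ref{parts}), $\int((\lambda v)\circ P)\,\vol=0$. Hence $v=0$.

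For the converse we may work over a small open subset of $\cW$, because $L_\gamma$ commutes with
multiplication by functions on $\cW$. So we work in a trivialization $U\times Z$. By means of
$\theta$ we view $f$ as an equivariant map to $\hg^*$. The operator $L_\gamma$ then becomes
$X_\gamma$ plus the coadjoint action of $\mathbf{t}_\gamma$, and it does not depend on $w\in U$.

Let $I$ be the space of smooth equivariant maps $Z\to\hg^*$ which annihilate every smooth
equivariant map $Z\to\hg$. An element of $I$ is determined by its value at one point, so $I$ is
finite dimensional. Each equivariant map on a fiber extends, by a cut-off in $U$, to an invariant
vector field on $\cY$. Thus $w\mapsto f(w,\cdot)$ is a smooth map to $I$. It suffices to solve
$L_\gamma u^\gamma=\eta$ on $Z$ for each $\eta$ in a basis of $I$.

The components of $\eta$ span a finite dimensional $\goG$-module $\mathscr{F}\subset C^\infty(Z)$.
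Contracting $\vol$ with the coordinate vector fields of $U$ gives an invariant volume form on $Z$.
Integration over $Z$ then puts $\mathscr{F}\otimes\hg^*$ and $\mathscr{F}\otimes\hg$ in invariant
duality. The annihilator of $\sum_\gamma L_\gamma(\mathscr{F}\otimes\hg^*)$ is the space of
equivariant elements of $\mathscr{F}\otimes\hg$, on which $\eta$ vanishes. Hence
$\eta\in\sum_\gamma L_\gamma(\mathscr{F}\otimes\hg^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and of the first part of (3)]
The invariant vector fields are the sums $\xi^aX_a+\xi^\alpha X_\alpha$ in which the $\xi^a$ are
functions on $\cW$ and $\xi^\alpha\mathbf{t}_\alpha$ is equivariant. By Lemma \ref{cancel} and
(\ref{KK}), equation (\ref{hor}) is solvable if and only if (\ref{E}) and (\ref{YMweak}) hold. In
view of Lemmas \ref{EL} and \ref{reduction}, it remains to deduce (\ref{YM}) from (\ref{YMweak})
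when $\gog$ is reductive.

Let $\goc\subset\gog$ be the ideal of elements whose adjoint orbit is bounded. Since the leaves are
relatively compact, every continuous equivariant map $\cY\to\gog$ takes values in $\goc$. The image
of $\goG$ in $GL(\goc)$ is a bounded group, so it preserves a Euclidean product $(\cdot,\cdot)$ on
$\goc$.

If $\gog$ is reductive, it is the $\mathsf{k}$-orthogonal sum of $\goz$ and of its simple ideals.
The ideal $\goc$ is the sum of $\goz$ and of some of these, so $\mathsf{k}$ is non degenerate on
$\goc$. Hence $(\cdot,\cdot)=\mathsf{k}(\cdot,S\cdot)$ for an endomorphism $S$ of $\goc$ which
commutes with $\goG$. Taking $\xi=SJ^a$ in (\ref{YMweak}) gives $(J^a,J^a)=0$ for each $a$.
\end{proof}

\subsection{The multipliers for a reductive Lie algebra}
Let $\gog=\goz\oplus\gog'$ with $\gog'$ semisimple, and choose a basis adapted to this splitting.
Let $\kappa^{\alpha\beta}$ be the inverse of the Killing form of $\gog'$, extended by zero.

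\begin{lemma}\label{casimir}
For any admissible $\theta$, the elements
$p^{\beta\gamma}=2\kappa^{\beta\lambda}c^\gamma_{\lambda\alpha}E^\alpha$ are skew in $\beta,\gamma$
and satisfy
\[
 L_\beta p^{\beta\gamma}+\frac12c^\gamma_{\alpha\beta}p^{\alpha\beta}=
 \begin{cases}-E^\gamma&\hbox{if }\mathbf{t}_\gamma\in\gog',\\ 0&\hbox{if }\mathbf{t}_\gamma\in\goz.\end{cases}
\]
In particular, if $\gog$ is semisimple, every admissible solution of the Einstein--Yang--Mills
system is critical.
\end{lemma}
\begin{proof}
Skew symmetry expresses the invariance of $\kappa$. The Casimir operator
$\Pi^\gamma_\mu=\kappa^{\beta\lambda}c^\gamma_{\lambda\alpha}c^\alpha_{\beta\mu}$ is the projection
onto $\gog'$. By (\ref{bianchi}) we have $L_\beta p^{\beta\gamma}=-2\Pi^\gamma_\mu E^\mu$, while
$\frac12c^\gamma_{\alpha\beta}p^{\alpha\beta}=\Pi^\gamma_\mu E^\mu$. For the last assertion take
$p^{b\gamma}=0$ in Lemma \ref{EL}.
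\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}(3)]
Now $\cY$ is compact and $\gog$ is reductive. The condition $L_\xi\theta=0$ means that $L_B\xi=0$
for all $B$. Since $\goz\perp\gog'$, condition (\ref{integral}) says that
$\int\langle E^\gamma,\xi\rangle=0$ for all such $\xi$ and all $\mathbf{t}_\gamma\in\goz$. For
these indices $c^\gamma_{\alpha\beta}=0$, so this follows from (\ref{ver}) and (\ref{parts}).
Together with (2), this proves necessity.

Conversely assume $E^b=0$ and (\ref{integral}). Take $p^{\beta\gamma}$ as in Lemma \ref{casimir},
and $p^{b\gamma}=0$ for $\mathbf{t}_\gamma\in\gog'$. It suffices to find, for each fixed
$\mathbf{t}_\gamma\in\goz$, \emph{invariant} elements $p^{b\gamma}$ with
$L_bp^{b\gamma}=-E^\gamma$.

Write $T\cY=T_0\oplus T_1$, where $T_0=\theta^{-1}(\gos\oplus\goc)$ and $T_1$ is its
$\mathbf{h}$-orthogonal. By \S\ref{cancellation}, invariant vector fields are sections of $T_0$.
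This applies to $[X_b,X_c]$. With (\ref{brackets}), it follows that each $L_B$ preserves the
sections of $T_0$ and those of $T_1$. It also applies to the $\mathbf{h}$-dual of $E^\gamma$, which
is invariant by (\ref{bianchi}). So $E^\gamma$ vanishes on $T_1$.

Give $T_0$ an invariant Euclidean metric. Use it and $\vol$ to identify the elements of
$\mathscr{D}$ which vanish on $T_1$ with the sections of $T_0$. The operator $L_B$ on $\mathscr{D}$
becomes $-L_B^*$, where $L_B^*$ is the formal adjoint of $L_B$ on sections of $T_0$. We have
$L_\beta^*=-L_\beta$, so $L_\beta$ commutes with both $L_b$ and $L_b^*$. Hence the operators
$\Delta'=\sum_bL_b^*L_b$ and $\Delta''=\sum_\beta L_\beta^*L_\beta$ commute.

Their sum $\Delta$ is elliptic and self-adjoint, and its kernel is the common kernel of the $L_B$.
By (\ref{integral}) and the Fredholm alternative there is a smooth $u$ with $\Delta u=E^\gamma$.
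Then $\Delta\Delta''u=\Delta''E^\gamma=0$, so $\Delta''u\in\ker\Delta\subset\ker\Delta''$. As
$\Delta''$ is symmetric, this gives $\Delta''u=0$. Thus $u$ is invariant and $\Delta'u=E^\gamma$.
The invariant sections $p^{b\gamma}=L_bu$ have the required property.
\end{proof}

\subsection{Two complements}\label{complements}
First, let $\theta$ be critical but not necessarily vertically complete, and let $Z$ be the closure
of a relatively compact leaf. The flows of the $X_\gamma$ are complete on $Z$. For small $x$ the
map $\Psi_x$ is defined on $Z$ and commutes with these flows there. So $\Psi_x(Z)$ is a compact
union of leaves, and these sets cover a neighbourhood of $Z$. The union of the relatively compact
leaves is therefore open, and $\theta$ is admissible on it. Theorem \ref{main}(2) applies to each
of its components.

Second, let $\goG=\R^k\times\goG'$ with $k\geq1$ and $\goG'$ compact, as for the Standard Model. Let
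$(\theta,\varphi,\pi)$ be a vertically complete critical point. \emph{If the functions
$(z,g)\mapsto\pi_A^{b\gamma}(y\cdot(z,g))$ are $o(|z|)$ uniformly in $g$, then the
Einstein--Yang--Mills system holds along the leaf of $y$.} So no decay is needed.

To see this, fix $b$ and let $\xi$ be the invariant vector field dual to $E^b$ for an invariant
Euclidean product on $\hg$. By (\ref{hor}), $|\xi|^2=X_\gamma(\pi_A^{b\gamma}\xi^A)$, and $|\xi|$ is
constant on the leaf. Pull this identity back to $\goG$ and integrate over
$\{|z|\leq R\}\times\goG'$. Stokes' theorem gives $|\xi(y)|^2R^k=o(R^k)$, so $\xi(y)=0$.

\section{A variational principle for every compact group}
We now prove Theorem \ref{compact}. Let $\gok$ be the Lie algebra of $\goK$.

\subsection{The action}
\begin{lemma}\label{embed}
There are an embedding of $\goK$ in a group $\goG=\prod_iSU(m_i)$ and a non degenerate invariant
form $\mathsf{k}$ on $\gog$ whose restriction to $\gok$ is $\mathsf{q}$. If $\mathsf{q}$ is positive
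definite, $\mathsf{k}$ can be chosen positive definite.
\end{lemma}
\begin{proof}
For a unitary representation $\sigma$ of $\goK$ set
$\mathsf{q}_\sigma(\zeta,\zeta')=-\tr(\sigma(\zeta)\sigma(\zeta'))$. We claim that every positive
definite invariant form on $\gok$ is a positive combination of finitely many $\mathsf{q}_\sigma$.

Assume first that $\goK$ is connected. On each simple ideal the form is a positive multiple of the
one given by the adjoint representation on that ideal. The differentials of the characters
$\goK\to U(1)$ form a lattice in the dual of the center of $\gok$. The convex cone generated by
their squares is thus dense in the cone of positive semidefinite forms on the center, and so
contains its interior. This proves the claim for connected $\goK$. In general, apply this to the
identity component and induce the representations to $\goK$. This replaces each
$\mathsf{q}_\sigma$ by a fixed multiple of its average over $\goK$, and the claim follows.

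Every invariant form is a difference of two positive definite ones. So, if $\sigma_0$ is faithful
and $\lambda_0>0$, we can write
$\mathsf{q}-\lambda_0\mathsf{q}_{\sigma_0}=\sum_{i\geq1}\lambda_i\mathsf{q}_{\sigma_i}$ with
$\lambda_i\neq0$. If $\mathsf{q}$ is positive definite and $\lambda_0$ is small, we can take all
$\lambda_i>0$. Each $\sigma_i\oplus\overline{\sigma}_i$, $i\geq0$, takes values in some $SU(m_i)$.
These representations define the embedding, and we let $\mathsf{k}$ be $-\frac12\lambda_i\tr$ on the
$i$-th factor.
\end{proof}

Fix such a pair $(\goG,\mathsf{k})$ and set
$\Lambda_0=\Lambda-\frac18\kappa_{\alpha\beta}\mathsf{k}^{\alpha\beta}$. By a theorem of Mostow and
Palais \cite{mostow,palais2}, every closed subgroup of a compact Lie group is the stabilizer of a
vector in a finite dimensional real representation. Let $v\in V$ be such a vector for
$\goK\subset\goG$, and let $\mathcal{O}=\goG v$. Let $m=\sum m_i$, so that $\goG\subset SU(m)$. Let
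$V'$ be the space of complex $m\times(m+n)$ matrices, seen as a real vector space. The group $\goG$
acts on $V'$ by left multiplication, and it acts freely on the open set $\mathcal{O}'$ of matrices
of rank $m$.

We add to $(\theta,\varphi,\pi)$ two maps $\psi:\cY\to\mathcal{O}$ and $\chi:\cY\to\mathcal{O}'$, and
two $(N-1)$-forms $\rho$ and $\nu$ with values in the duals of $V$ and $V'$. We impose the
constraint $\theta^\gos\wedge\nu=0$ and set
\begin{equation}\label{B}
 \mathscr{B}=\mathscr{A}[\theta,\varphi,\pi]
 +\int_\cY(d\psi+\theta^\gog\psi)\wedge\rho+(d\chi+\theta^\gog\chi)\wedge\nu.
\end{equation}
Writing $\rho=\rho^B\theta_B^{(N-1)}$ and $\nu=\nu^\gamma\theta_\gamma^{(N-1)}$, the new integrand is
\begin{equation}\label{extra}
 \Big(\langle\rho^b,X_b\psi\rangle+\langle\rho^\gamma,X_\gamma\psi+\mathbf{t}_\gamma\psi\rangle
 +\langle\nu^\gamma,X_\gamma\chi+\mathbf{t}_\gamma\chi\rangle\Big)\vol.
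\end{equation}

\subsection{From critical points to solutions}
Consider a vertically complete critical point of $\mathscr{B}$. The equations for $\pi$ and
$\varphi$ are unchanged. So $\theta$ is admissible and $\varphi$ is the Levi-Civita connection. The
equations for $\rho$ and $\nu$ give
\[
 X_b\psi=0,\qquad\psi(yg)=g^{-1}\psi(y),\qquad\chi(yg)=g^{-1}\chi(y).
\]
Since $\goG$ acts freely on $\mathcal{O}'$, the last relation shows that $\Gamma$ is trivial. The
leaves are compact. By Theorem \ref{main}(1), $\cY$ is a principal $\goG$-bundle over an
$n$-manifold $\cX$, and $\theta^\gos$ descends to an orthonormal coframe on $\cX$.

The map $\psi$ is equivariant and $\goG$ is transitive on $\mathcal{O}$, so $\cQ=\psi^{-1}(v)$ is a
principal $\goK$-subbundle. On $\cQ$ we have $\theta^\gog v=-d\psi=0$. Hence $\theta^\gog|_\cQ$ is a
$\gok$-valued connection form and $T\cQ=\theta^{-1}(\gos\oplus\gok)$.

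Let $\xi$ be a $\goK$-invariant vector field on $\cQ$ with compact support. It extends to a
$\goG$-invariant field on $\cY$ which is tangent to the level sets $\cQ g$ of $\psi$. Fix $b$ and vary
the frame by $\tau_b=\xi$, the other $\tau_B$ being zero. Keep $\varphi$, $\psi$, $\chi$ and the
coefficients of $\pi$, $\rho$, $\nu$ fixed. The factor of $\vol$ in (\ref{extra}) vanishes, and its
variation is $-\langle\rho^b,d\psi(\xi)\rangle=0$. So by (\ref{variation}) and (\ref{parts}),
\[
 0=\delta\mathscr{B}=\int_\cY\langle L_\gamma p^{b\gamma}-E^b,\xi\rangle=-\int_\cY\langle E^b,\xi\rangle.
\]
The integrand is invariant and we may multiply $\xi$ by any function on $\cX$. Hence
$\langle E^b,\xi\rangle=0$. The value of $\xi$ at a point of $\cQ$ is an arbitrary tangent vector to
$\cQ$. Thus $E{^b}_d=0$ and $\mathsf{k}(J^b,\gok)=0$ along $\cQ$.

Apply (\ref{KK}) to a local section $\Sigma$ of $\cQ$. There $A$, $F$ and $J^b$ take values in
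$\gok$, on which $\mathsf{k}=\mathsf{q}$ is non degenerate. We obtain (\ref{E}) and (\ref{YM}) for
$(\goK,\mathsf{q},\Lambda)$. This proves Theorem \ref{compact}(1).

\subsection{From solutions to critical points}
Consider a solution on a principal $\goK$-bundle $\cQ\to\cX$, with a global orthonormal coframe. Set
$\cY=\cQ\times_\goK\goG$. Let $\theta^\gos$ be the pull-back of the coframe and let $\theta^\gog$ be
the extension of the connection to $\cY$. Then $\theta$ is admissible. By (\ref{KK}) on local
sections of $\cQ$, and by invariance, $E^b=0$. Since $\gog$ is semisimple, Lemma \ref{casimir} gives
$\varphi$ and $\pi$ such that $(\theta,\varphi,\pi)$ is a critical point of $\mathscr{A}$.

Set $\psi(yg)=g^{-1}v$ for $y\in\cQ$, so that $d\psi+\theta^\gog\psi=0$. The complement of
$\mathcal{O}'$ in $V'$ is a finite union of invariant submanifolds of real codimension at least
$2(n+1)>\dim\cX$. By transversality the vector bundle $\cY\times_\goG V'$ has a section which avoids
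it. Such a section is an equivariant map $\chi:\cY\to\mathcal{O}'$.

Finally take $\rho=0$ and $\nu=0$. Each term of (\ref{extra}) is then a product of two vanishing
factors, so its first variation is zero. We have obtained a vertically complete critical point of
$\mathscr{B}$ which gives back the initial solution. This proves Theorem \ref{compact}(2).\qed

\end{document}
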